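\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prob}{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}
\title{Cutting a cube into a prescribed number of cubes.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $c(n)$ be the least integer such that an $n$-dimensional cube can be cut
into $k$ cubes for every $k\geq c(n)$. We determine $\log c(n)$ up to a constant
factor for all $n\geq2$: if $h$ is the least integer for which
$2^n-1,3^n-1,\ldots,h^n-1$ have no common factor, then
$h^{n/35}\leq c(n)\leq(2h)^n$. In particular $c(n)=n^{\Theta(n)}$ when $n+1$ is prime.
\end{abstract}

\section{Introduction}
You have a cubical block of cheese to share among $k$ guests. Each guest
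insists on a cubical piece but doesn't mind how big it is, and nothing may be
left over. With $47$ guests you are in trouble; with $48$ or more you can always
manage. How large must the party be if the cheese is $n$-dimensional?

By a {\bf tiling} we mean a decomposition of $[0,1]^n$, $n\geq2$, into finitely
many cubes with edges parallel to the axes. Let $c(n)$ be the least integer such
that there is a tiling with $k$ tiles for every $k\geq c(n)$. Let $h(n)$ be the
least integer $h\geq2$ such that
$$\gcd(2^n-1,\,3^n-1,\,\ldots,\,h^n-1)=1.$$
We prove:

\begin{thm}\label{main}
For every $n\geq2$,
$$h(n)^{n/35}\leq c(n)\leq(2h(n))^n.$$
In particular, if $n+1$ is prime then $(n+1)^{n/35}\leq c(n)\leq(2n+2)^n$.
\end{thm}

\noindent{\bf Remark.}
Thus $\log c(n)$ is of order $n\log h(n)$. We always have $3\leq h(n)\leq n+1$,
and the value depends on the arithmetic of $n$: for example $h(5)=h(7)=3$, while
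$h(6)=7$.
\medskip

The problem of estimating $c(n)$ goes back to Fine and Niven \cite{FN} and to
Hadwiger. Erd\H{o}s \cite{Erdos} introduced $h(n)$ in connection with it, and
predicted that $c(n)>n^n$ when $n+1$ is prime. Frankl and Pach \cite{FP} record
the opposite conjecture, that $c(n)$ grows only exponentially. The upper bound in
Theorem \ref{main} comes from the argument of Burgess and Erd\H{o}s \cite{Erdos},
of which there are refinements in \cite{Hud,CM}. The new part is the lower bound.
The best published lower bound we know of is $c(n)\geq2^{n+1}-1$ for $n\geq3$,
due to Connor and Marmorino \cite{CM}. Theorem \ref{main} gives $\log c(n)$ the
order of growth that Erd\H{o}s predicted. It does not give his precise
inequality, and we have not tried to optimize the number $35$.

The sides of the tiles are always rational \cite{Dehn}. Say that a prime
{\bf occurs} in a tiling if it divides the numerator or the denominator of one of
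these sides, written in lowest terms. The lower bound holds because large primes
are expensive:

\begin{thm}\label{prime}
A tiling of $[0,1]^n$ in which the prime $p$ occurs has at least
$\min\{p,n+1\}^{n/34}$ tiles.
\end{thm}

Since $p$ occurs in the grid of $p^n$ equal cubes, this is sharp for $p\leq n+1$,
apart from the constant in the exponent.

The idea behind Theorem \ref{prime} comes from Kenyon \cite{Ken}. He used the
electrical network of a square tiling \cite{Dehn,BSST} to show that an
arithmetically complicated ratio of lengths cannot be produced by few squares.
Lower bounds of this kind in higher dimensions were given by Walters \cite{Wal}
and by Keleti, Lacina, Liu, Liu and Tuir\'an Rangel \cite{Kel}; like Kenyon's,
they are logarithmic or polylogarithmic in the numbers involved. We use one
network for each of the $n$ directions, in such a way that the estimates obtained
from different directions multiply.

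\section{The obvious construction}
The first thing to try is to cut a tile into $a^n$ equal cubes, and to repeat
this with various tiles and various $a$. Each such cut increases the number of
tiles by $a^n-1$.

Let $h=h(n)$. The numbers $a^n-1$ with $2\leq a\leq h$ generate the additive
group of integers modulo $2^n-1$. So every residue class is represented by a sum
of at most $2^n-2$ of them, because a shortest such sum has distinct partial
sums. Further cuts with $a=2$ give all larger numbers in the same class. Hence
$$c(n)\leq1+(2^n-2)(h^n-1)\leq(2h)^n,$$
which is the upper bound in Theorem \ref{main}.

Let us also check the statements made about $h(n)$. Clearly $h(n)\geq3$. A prime
$\ell$ dividing $a^n-1$ for all $2\leq a\leq n+1$ would have to exceed $n+1$, and
then $X^n-1$ would have $n+1$ roots modulo $\ell$. So $h(n)\leq n+1$. If $n+1$ is
prime then it divides $2^n-1,\ldots,n^n-1$, and so $h(n)=n+1$.

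\section{The lower bound}
Here we deduce the lower bound in Theorem \ref{main} from Theorem \ref{prime},
whose proof takes up Sections \ref{net}--\ref{end}.

Note first that a tile of side less than $1$ contains at most one vertex of
$[0,1]^n$. So a tiling with more than one tile has at least $2^n$ tiles, and
$c(n)\geq2^n$. This is enough when $h=h(n)\leq2^{35}$.

Suppose $h>2^{35}$, so that also $n\geq2^{35}$. By the minimality of $h$ there is
a prime $\ell$ such that $a^n\equiv1\pmod\ell$ for $1\leq a<h$. Consider a tiling
with sides $s_1,\ldots,s_k$ in which only primes less than $h$ occur. Each
$s_j^n$ has numerator and denominator congruent to $1$ modulo $\ell$. The volume
equation $s_1^n+\cdots+s_k^n=1$ therefore gives $k\equiv1\pmod\ell$.

One of the numbers $c(n)$, $c(n)+1$ is not congruent to $1$ modulo $\ell$. In a
tiling with that many tiles some prime $p\geq h$ occurs. As $h\leq n+1$,
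Theorem \ref{prime} gives
$$c(n)+1\geq h^{n/34}\geq2h^{n/35},$$
and the lower bound follows.

\section{The networks of a tiling}\label{net}
We recall the planar construction of \cite{BSST,Ken}. A tiling of the unit square
by $k$ squares gives a network with a vertex for each maximal horizontal segment
and a unit resistor for each square. When the bottom and top are held at
potentials $0$ and $1$, the potential of each segment is its height. By
Kirchhoff's theorem these heights are integer multiples of $1/\kappa$, where
$\kappa\leq2^k$ is the number of spanning trees of the network with its two poles
identified.

Applying this to generic plane sections parallel to two of the axes, we see that
in any dimension all vertices of tiles have rational coordinates. We also see
that $k\geq\log_2p$ if $p$ occurs. This is Kenyon's argument. To do better we
have to use all the directions.

Fix a tiling. From now on a {\bf cube} is either a tile or the outer cube
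$[0,1]^n$. A cube $Q$ has side $s(Q)$ and projects onto an interval
$[Q_i^-,Q_i^+]$ of the $i$th axis. The numbers $Q_i^\pm$ are the {\bf walls} in
direction $i$. The $i$th network has these walls as vertices, and has an edge
from $Q_i^-$ to $Q_i^+$ for each cube $Q$.

A {\bf potential} is any function $\phi\colon\R\to\R$. Its drop across $Q$ in
direction $i$ is
$$d_i\phi(Q)=\phi(Q_i^+)-\phi(Q_i^-).$$
We write $1_X$ for the indicator function of a set $X$, and $\delta_x=1_{\{x\}}$.

A {\bf state} is a pair $(w,I)$, where $I\subset\{1,\ldots,n\}$ is the set of
{\bf unused} directions and $w$ assigns a real weight to each cube, such that
\begin{equation}\label{bal}
\sum_Qw(Q)\prod_{i\in I}d_i\phi_i(Q)=0
\qquad\mbox{for all potentials }\phi_i,\ i\in I.
\end{equation}
Taking $\delta_x$ in direction $i$ and the identity function in the other
directions, we obtain Kirchhoff's law at the vertex $x$ of the $i$th network, for
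the currents $w(Q)s(Q)^{|I|-1}$.

The {\bf initial state} has all directions unused, weight $1$ on each tile, and
weight $-1$ on the outer cube. It satisfies (\ref{bal}) because the product of
the drops across a box is additive when the box is cut by a hyperplane
perpendicular to an axis. Cutting along all the walls divides the outer cube and
the tiles into the same small boxes.

There are two ways to make new states. We can {\bf apply} a potential $\phi$ in a
direction $i\in I$, which replaces $(w,I)$ by $(w\cdot d_i\phi,\,I\setminus\{i\})$.
We can also take a linear combination of states having the same $I$. Call a cube
{\bf live} if its weight is nonzero. Under these operations a cube, once killed,
stays dead.

Two kinds of potential are especially useful. If $x$ is not a wall, applying
$1_{(x,\infty)}$ keeps the weights of the cubes whose interval contains $x$ and
kills the others; we call this {\bf slicing} at $x$. If $X$ is a coset of an
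additive subgroup $\Gamma\subset\R$, applying $1_X$ kills every cube whose side
lies in $\Gamma$. This use of periodic functions is familiar from de Bruijn's
work on bricks \cite{deB}.
\medskip

\noindent{\bf Example.}
Suppose $p=n+1$ is prime and all tiles have sides in
$\{1/p,2/p,\ldots,(p-1)/p\}$. Let $r$ be the number of primes less than $p$. For
each such prime $q$ use one direction to apply the indicator function of
$(q/p)\Z$. The outer cube stays live, and every live tile has side $1/p$. Now
slice each remaining direction at one of $p$ equally spaced points of $(0,1)$,
with spacing $1/p$. By (\ref{bal}) some tile is still live, and different choices
of points give different tiles. So there are at least $p^{n-r}=n^{n-o(n)}$ tiles.
\medskip

A general tiling may have exponentially many sizes, on exponentially many scales,
and we cannot afford a direction for each. The next two sections deal with this.

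\section{Reducing to one scale}\label{scale}
Put $K=\min\{p,n+1\}^{1/34}$. If $K\leq2$ then Theorem \ref{prime} follows from
the bound $2^n$. So we assume from now on, aiming at a contradiction, that
$$K>2,\qquad n+1\geq K^{34},\qquad p\geq K^{34},$$
and that $p$ occurs in a tiling with fewer than $K^n$ tiles.

Call a positive rational {\bf rough} if its numerator or denominator has a prime
factor greater than $K^{12}$, and {\bf smooth} otherwise. A cube is rough or
smooth according to its side. The outer cube is smooth, and some tile is rough.
Let $\sigma$ be the largest side of a rough tile.

The {\bf mass} of a state $(w,I)$ is
$$V=\sum_{Q\ \rm rough}w(Q)s(Q)^{|I|}.$$
By (\ref{bal}), the same sum taken over all cubes is zero. So {\em a state of
nonzero mass has both a live rough cube and a live smooth cube}. The initial
state has positive mass, and our plan is to kill cubes while keeping the mass
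nonzero.

For $i\in I$ let $\mu(x)$ be the mass of the state obtained by applying
$\delta_x$ in direction $i$. This is the net current which the rough tiles bring
to the vertex $x$ of the $i$th network; we call it the {\bf charge} at $x$. It
vanishes unless $x$ is an endpoint of a live rough tile. Write
$\mu(X)=\sum_{x\in X}\mu(x)$. By linearity, applying $\phi$ in direction $i$
gives a state of mass $\sum_x\phi(x)\mu(x)$. In particular applying $1_X$ gives
mass $\mu(X)$, and
\begin{equation}\label{mom}
V=\sum_xx\,\mu(x).
\end{equation}

A {\bf thinning step} is an application of a potential which leaves the mass
nonzero and divides the number of live rough tiles by at least $K^3$. We start
with fewer than $K^n$ tiles, so {\em the whole argument contains at most $n/3$
thinning steps}.

\begin{lemma}\label{onescale}
Using $\lceil n/3\rceil$ directions, followed by some thinning steps, we can
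reach a state of nonzero mass in which:
\begin{itemize}
\item every live cube has side at least $\sigma/K^3$;
\item in each unused direction, the intervals of the live rough tiles cover a
set of length at most $K^3\sigma$.
\end{itemize}
\end{lemma}

\pf Choose a point uniformly at random in a rough tile of side $\sigma$, and
slice at its first $\lceil n/3\rceil$ coordinates. A tile of side $s<\sigma/K^3$
survives with probability at most $(s/\sigma)^{\lceil n/3\rceil}<K^{-n}$. So for
some choice of the point all such tiles are killed. The chosen tile survives.
After any number of slicings each tile has weight $0$ or $1$, so the mass is
positive as long as a rough tile is live.

Now continue slicing for as long as some slicing is a thinning step. Suppose $N$
rough tiles are live when we stop. In an unused direction, any point which is not
a wall and lies in one of their intervals must lie in more than $N/K^3$ of them.
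The lengths of these intervals add up to at most $N\sigma$, so their union has
length at most $K^3\sigma$. \done

Let $\T$ be the set of rough tiles which are live in this state, and let $S$ be
the set of their sides, which we call {\bf sizes}. The sets $\T$ and $S$ remain
fixed for the rest of the proof.

Given a direction $i$ not used so far and a size $t\in S$, join $Q_i^-$ to
$Q_i^+$ for each $Q\in\T$ of side $t$. This divides $\R$ into connected
components, which we call {\bf $t$-chains}; all but finitely many are single
points. By Lemma \ref{onescale} each $t$-chain has the form
\begin{equation}\label{chain}
\{x,x+t,\ldots,x+jt\}\qquad\mbox{with }0\leq j\leq K^6.
\end{equation}
The indicator function of a $t$-chain has zero drop across every tile of side $t$
in $\T$.

\section{Reducing to few sizes}\label{few}
Put $m=\lceil n/4\rceil$ and $u=\lceil4K^{10}\rceil$. At least $n/3-1\geq m$
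directions are still unused. The following lemma is the main step of the proof.

\begin{lemma}\label{fewsizes}
Using $m$ more directions, we can reach a state of nonzero mass in which the live
rough tiles have fewer than $u$ different sizes.
\end{lemma}

Let $J$ be a set of $m$ unused directions. By (\ref{mom}), a state of nonzero
mass has a nonzero charge in each unused direction. So we can choose points
$x_i$, $i\in J$, one after another, such that applying all the $\delta_{x_i}$
gives a state of nonzero mass.

For $i\in J$ and $t\in S$ let $X_{i,t}$ be the $t$-chain containing $x_i$, and set
$$\psi_{i,t}=\delta_{x_i}-1_{X_{i,t}}.$$
For $Q\in\T$ let $S_i(Q)=\{t\in S: d_i\psi_{i,t}(Q)\neq0\}$. Then
\begin{equation}\label{psi}
d_i\psi_{i,s(Q)}(Q)=d_i\delta_{x_i}(Q)
\qquad\mbox{and}\qquad|S_i(Q)|\leq2K^6.
\end{equation}
The first statement was noted above. For the second, if $t\in S_i(Q)$ then one of
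the two endpoints $y=Q_i^\pm$ lies in $X_{i,t}\setminus\{x_i\}$, and by
(\ref{chain}) we have $t=|y-x_i|/j$ for an integer $1\leq j\leq K^6$.

So a tile of side $t$ cannot tell $\psi_{i,t}$ from $\delta_{x_i}$, although each
tile of $\T$ is killed by all but a few of the $\psi_{i,t}$.

\begin{lemma}\label{blocks}
The set $J$ can be divided into blocks $J_1,\ldots,J_u$, possibly empty, with the
following property. For no $Q\in\T$ are there distinct sizes $t_1,\ldots,t_u$
such that $t_b\in S_i(Q)$ for all $b$ and all $i\in J_b$.
\end{lemma}

\pf Put each direction of $J$ into a uniformly random block, independently. Fix
$Q$ and distinct $t_1,\ldots,t_u$. By (\ref{psi}), each direction $i$ has at most
$2K^6$ blocks $b$ with $t_b\in S_i(Q)$. So the forbidden event has probability at
most
$$(2K^6/u)^m\leq(2K^4)^{-m}\leq2^{-m}K^{-n}.$$
The event does not change if each $t_b$ lying outside $\bigcup_{i\in J}S_i(Q)$ is
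replaced by a blank. So for each $Q$ there are at most $(2K^6m+1)^u$ events to
consider. As $|\T|<K^n$, it suffices to have $(2K^6m+1)^u\leq2^m$.

Our assumptions give $n\geq2^{33}$ and $K^{10}\leq n^{1/3}$. Hence
$u\leq5n^{1/3}$ and $2K^6m+1\leq n^2$, and
$$u\log_2(2K^6m+1)\leq10n^{1/3}\log_2n<n/4\leq m,$$
as required. \done

\noindent{\bf Proof of Lemma \ref{fewsizes}.}
Fix blocks as in Lemma \ref{blocks}. A {\bf placement} is an injective map $\pi$
from a subset of $\{1,\ldots,u\}$ to $S$. We say that the blocks in its domain
are occupied, and write $|\pi|$ for their number. Starting from the state of
Lemma \ref{onescale}, apply $\psi_{i,\pi(b)}$ in each direction $i$ of each
occupied block $J_b$, and apply $\delta_{x_i}$ in the other directions of $J$.
Call the resulting weights $w_\pi$. These states all have the same unused
directions, and they have three properties.
\begin{itemize}
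\item[(a)] If $|\pi|=0$ then $w_\pi$ has nonzero mass, by the choice of the $x_i$.
\item[(b)] If $|\pi|=u$ then $w_\pi$ vanishes on every rough tile, by
Lemma \ref{blocks}.
\item[(c)] If $Q\in\T$, and $\pi'$ is a placement obtained from $\pi$ by putting
$s(Q)$ in an unoccupied block, then $w_{\pi'}(Q)=w_\pi(Q)$, by (\ref{psi}).
\end{itemize}

Among the placements giving nonzero mass choose one, $\pi_0$, with $|\pi_0|$ as
large as possible. By (a) and (b) it exists, and it leaves $v\geq1$ blocks
unoccupied. Define
\begin{equation}\label{incl}
w'=\sum_{j=0}^v(-1)^j(v-j)!\sum_{\substack{\pi\supset\pi_0\\|\pi|=|\pi_0|+j}}w_\pi.
\end{equation}
By maximality all terms with $j>0$ have mass zero. So $w'$ has nonzero mass.

Let $Q\in\T$ have a side $s$ which is not used by $\pi_0$. We claim that
$w'(Q)=0$. Consider a placement $\pi$ in (\ref{incl}) which does not use $s$. If
$j=v$ then $w_\pi(Q)=0$ by (b). If $j<v$, group $\pi$ with the $v-j$ placements
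obtained from it by putting $s$ in an unoccupied block. By (c) this group
contributes
$$\Bigl((-1)^j(v-j)!+(v-j)(-1)^{j+1}(v-j-1)!\Bigr)w_\pi(Q)=0.$$
Each placement in (\ref{incl}) which uses $s$ belongs to exactly one such group.
This proves the claim.

Thus every rough tile which is live for $w'$ has one of the $|\pi_0|<u$ sizes
used by $\pi_0$. \done

\noindent{\bf Remark.}
The number $(v-j)!/v!$ is the probability that $j$ given pigeons land in $j$
given holes under a random injection into $v$ holes. Formula (\ref{incl})
pretends that such an injection exists however many pigeons there are. This
device is borrowed from degree lower bounds for algebraic proofs of the
pigeonhole principle; see \cite{Raz} for that subject.

\section{Proof of Theorem \protect\ref{prime}}\label{end}
We can now afford a direction for each rough size. The smooth cubes may still
have very many sides, so we kill them in large batches, using subgroups.

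For $t\in S$ and a positive integer $a$ let
$$\Gamma(t,a)=\{tay/z: y,z\in\Z,\ z>0,\ \gcd(z,a)=1\}.$$
This is an additive group, and an integer multiple $jt$ belongs to it exactly
when $a$ divides $j$. A rational $s$ belongs to it whenever $a$ divides the
numerator of $s/t$ in lowest terms.

\begin{lemma}\label{cover}
For each $t\in S$ there is a set $D(t)$ of at most $K^{18}$ integers, each at
least $K^9$, such that every smooth $s\geq\sigma/K^3$ lies in $\Gamma(t,a)$ for
some $a\in D(t)$.
\end{lemma}

\pf If a prime $q>K^{12}$ divides the denominator of $t$, then it divides the
numerator of $s/t$ for every smooth $s$, and we take $D(t)=\{q\}$.

Otherwise some prime $q>K^{12}$ divides the numerator of $t$, and we let $D(t)$
be the set of all integers in $[K^9,K^{18}]$. Write $s/t=y/z$ in lowest terms.
Then $q$ divides $z$, while $y$ has no prime factor greater than $K^{12}$. Since
$t\leq\sigma$ we have $y=zs/t>K^9$. Let $a$ be the least divisor of $y$ which is
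at least $K^9$. If $a$ is prime then $a\leq K^{12}$. If not, it is a product of
two divisors of $y$ which are less than $K^9$. In either case $a\in D(t)$. \done

To kill the cubes with sides in $\Gamma(t,a)$ without losing the mass, we need a
coset of nonzero charge. If there is none, then a current circulates around a
cycle of length $a$ modulo $\Gamma(t,a)$, and so must pass through many chains.

\begin{lemma}\label{cycle}
Let $\mu$ be the charge, in some direction, of a state of nonzero mass. Suppose
that $\mu$ is nonzero at fewer than $2K^3$ points, and that $t\in S$ is such that
$\mu(X)=0$ for every $t$-chain $X$. Then for every integer $a\geq K^9$ there is a
coset $Y$ of $\Gamma(t,a)$ with $\mu(Y)\neq0$.
\end{lemma}

\pf Put $F(x)=\sum_{j\geq1}\mu(x+jt)$. Since whole chains have charge zero,
$F(x)$ is the charge of the part of the $t$-chain of $x$ lying to the right of
$x$. So if $F(x)\neq0$, then $x$ is not the last point of its chain, and that
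chain contains at least two points where $\mu\neq0$. There are fewer than $K^3$
such chains. By (\ref{chain}), $F$ is therefore nonzero at fewer than $K^9$
points.

We have $\mu(x)=F(x-t)-F(x)$, so (\ref{mom}) gives
$$t\sum_xF(x)=\sum_xx\,\mu(x)\neq0.$$
Hence there is a coset $Y_0$ of $\Gamma(t,a)$ on which the sum $F(Y_0)$ of the
values of $F$ is nonzero. If every coset $Y$ had $\mu(Y)=0$, we would have
$F(Y-t)=F(Y)$ for every $Y$. Then $F$ would have a nonzero sum on each of the $a$
distinct cosets $Y_0,Y_0+t,\ldots,Y_0+(a-1)t$. This is impossible, since
$a\geq K^9$. \done

Now start from the state given by Lemma \ref{fewsizes}. As long as an unused
direction remains, pick one, let $\mu$ be the charge in that direction, and
proceed according to the first of the following cases that holds. In each case
the new state has nonzero mass.
\medskip

\noindent{\bf Case 1. For some size $t$ of a live rough tile, there is a
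$t$-chain $X$ with $\mu(X)\neq0$.}
Apply $1_X$. This kills all remaining tiles of side $t$. So this case arises
fewer than $u$ times.
\medskip

\noindent{\bf Case 2. The charge is nonzero at $2K^3$ or more points.}
Each tile has two endpoints, so one of these points $x$ is an endpoint of at most
a fraction $1/K^3$ of the live rough tiles. Apply $\delta_x$. This is a thinning
step.
\medskip

\noindent{\bf Case 3. Neither of the above.}
Since the mass is nonzero, there is a live rough tile, of side $t$ say, and a
live smooth cube, of side $s$. By Lemma \ref{onescale} we have $s\geq\sigma/K^3$.
By Lemma \ref{cover} there is an $a\in D(t)$ with $s\in\Gamma(t,a)$, and by
Lemma \ref{cycle} some coset $Y$ of $\Gamma(t,a)$ has $\mu(Y)\neq0$. Apply $1_Y$.
Afterwards no live cube has its side in $\Gamma(t,a)$, so the pair $(t,a)$ cannot
be chosen again. This case therefore arises at most $uK^{18}$ times.
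\medskip

One of the cases always holds, so the process goes on until all $n$ directions
have been used. Let us count them. We used $\lceil n/3\rceil$ for the random
slicing in Lemma \ref{onescale}, and $\lceil n/4\rceil$ in Lemma \ref{fewsizes}.
The thinning steps, in Lemma \ref{onescale} and Case 2 together, used at most
$n/3$. Cases 1 and 3 used at most $u+uK^{18}$. Since $u\leq5K^{10}$ and $K>2$, we
obtain
$$n\leq12\,(2+u+uK^{18})\leq62K^{28}<K^{34}-1\leq n.$$
This contradiction proves Theorem \ref{prime}, and with it Theorem \ref{main}.
\done

\section{Problems}
\begin{prob}
Is $\log c(n)\sim n\log h(n)$ as $h(n)\to\infty$? Is $c(n)>n^n$ whenever $n+1$ is
prime, as Erd\H{o}s expected?
\end{prob}

The example in Section \ref{net} has the expected exponent. In the general case
we lose a constant factor, because we divide the directions among several tasks
and because one wall may lie in the chains of many sizes.

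\begin{prob}
How few tiles can there be in a tiling in which $p$ occurs, when $p$ is much
larger than any power of $n$?
\end{prob}

In this range Theorem \ref{prime} no longer improves with $p$, while the count of
spanning trees gives only $\log_2p$.

\end{document}
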